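\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\uno}[1]{\mathbf 1_{#1}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\SN}{\bar{\mathcal S}}
\newcommand{\bchi}{\bar\chi}
\newcommand{\sg}{\mathsf g}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\epi}{\mathrm{epi}}

\begin{document}

\title[TASEP with memory from arbitrary initial states]{Exact solution of TASEP and variants with memory from arbitrary initial states}
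\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matetski and Remenik expressed the fixed time distributions of TASEP and its variants, with inhomogeneous speeds and memory lengths, through a random walk hitting kernel. They assumed that the initial gap behind each particle is at least its memory length. We remove this assumption. Without it, the biorthogonal ensemble behind their formula can fail to describe the particle system, but the hitting kernel still does, and it solves a truncated biorthogonalization problem. More generally, we express all space-time finite-dimensional distributions, from an arbitrary initial state, through one hitting kernel. The result is a Fredholm determinant along space-like paths and a contour integral of Fredholm determinants in general. Applications include the full transition function of interacting caterpillars, continuous time TASEP with reaction delays, and TASEP behind a moving wall.
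\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{totally asymmetric simple exclusion process (TASEP)} is a system of particles on $\zz$, each of which steps to the right at the rings of its own Poisson clock unless the target site is occupied. It is the basic solvable model of the KPZ universality class. Starting from Sch\"utz's transition probabilities \cite{Sch}, the papers \cite{Sas,BFPS} wrote its fixed time distributions as Fredholm determinants whose kernel is characterized by a biorthogonalization problem. Matetski, Quastel and Remenik \cite{MQR} solved that problem in terms of a random walk stopped when it passes above the initial configuration, and derived the KPZ fixed point from the solution.

Matetski and Remenik extended the method to discrete time variants and to systems with memory \cite{MR23}, and then allowed speeds and memory lengths to depend on the particle \cite{MR25}. Inhomogeneous speeds were treated independently in \cite{BLSZ}. In a system with memory, particle $k+1$ reacts to the position which particle $k$ had $\kappa_k$ units of time earlier. The main theorem of \cite{MR25} gives a hitting time formula when the particles start at rest from positions satisfying
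\begin{equation}\label{eq:spacing}
y_k-y_{k+1}\geq\kappa_k\qquad\text{for all }k.
\end{equation}
This hypothesis is used twice there: to represent the system as a biorthogonal ensemble, and to solve the biorthogonalization problem. For a constant memory length $\kappa\geq2$ it excludes the step initial condition and all densities above $1/\kappa$. It is also not preserved by the dynamics.

\subsection*{Description of the main results}

We solve these systems with no condition on the initial state.

First, the hitting time formula of \cite{MR25} holds without \eqref{eq:spacing} (Thm.~\ref{thm:rest}), once the time is large enough for the first particle to have influenced the observed ones. For smaller times it needs an explicit modification, which we also give.

Second, in the abstract setting of \cite{MR25} we identify the hitting kernel for every $\vec y\in\zz^N$ (Thm.~\ref{thm:biorth}). It is the biorthogonal kernel of a family of \emph{truncated} functions. Under \eqref{eq:spacing} the truncations do nothing, which recovers the main theorem of \cite{MR25}. Without \eqref{eq:spacing} we still compute the original biorthogonal kernel, and we show that it can produce negative ``probabilities'' (Sec.~\ref{sec:example}).

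Third, our main result, Thm.~\ref{thm:main}, determines the whole space-time law. The initial content of the memories is arbitrary, and so are the times and particles observed. All these distributions are expressed through a single hitting kernel. The theorem covers arbitrary ordered starting times and space-like ending times, an extension left open in \cite{MR23}.

The proofs are self-contained. We encode a configuration as an exterior product of meromorphic functions. The free dynamics acts on these products by multiplication; this is a form of the known determinantal transition formulas \cite{Sch,DW,BF} (see \cite{IMS} for a free fermion version). The key new point is that pushing the particles behind a barrier acts by truncation of Laurent series (Lem.~\ref{lem:cap}). This suffices because a system with memory is a memoryless system with staggered starting times, in which a particle that has not yet started acts as a barrier.

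Several ingredients come from earlier work. The form of the hitting kernel is that of \cite{MQR,MR25}. The auxiliary contour integrals for time-like points follow Johansson \cite{Joh} and Johansson and Rahman \cite{JR}. The passage to a Fredholm determinant is an Eynard--Mehta argument in the style of \cite{BR}. Our characterization of the kernel by principal parts is close to the characteristic functions of \cite{Liu,LL,LT}. For memoryless systems, multi-time formulas with general initial data are available in other forms \cite{Liu,JR,LL}. To our knowledge none was known for systems with general memory.

\subsection*{Applications}

We obtain the complete transition function of the interacting caterpillars of \cite{MR23,MR25}, whose formulas concern the heads of caterpillars started at rest. We also solve continuous time TASEP with real reaction delays, and TASEP with right geometric jumps and arbitrary memory. These two models lie outside the framework of \cite{MR25}. Finally, we obtain all finite-dimensional distributions of TASEP with general initial data behind a moving wall. For this model, one-point identities were proved in \cite{BBF,Ger}, and a Fredholm determinant for step initial data in \cite{Rah}.

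We do not carry out asymptotic analysis. Our particle results also leave out PushASEP with positive memory, the generalized update of \cite{MR23}, and sequential update with right geometric jumps (for which \eqref{eq:spacing} is no restriction).

\subsection*{Outline}

Sec.~\ref{sec:examples} introduces the particle systems and states the results for them. Sec.~\ref{sec:det} defines a general class of dynamics and writes its distributions as finite determinants. Sec.~\ref{sec:scheme} turns these into hitting time formulas and treats the abstract biorthogonalization problem. Sec.~\ref{sec:appl} contains the applications, and Appdx.~\ref{app} the convergence estimates.

\subsection*{Notation}

We write $\set n=\{1,\dots,n\}$, $\chi_a(x)=\uno{x>a}$ and $\bchi_a=1-\chi_a$. For a vector $a\in\zz^m$ we set $\chi_a(j,x)=\uno{x>a_j}$ and $\bchi_a=1-\chi_a$ on $\set m\times\zz$. Fredholm determinants are understood as Fredholm series.

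We fix speeds $v_1,\dots,v_N>0$ and numbers $0<r<\theta<\min_kv_k\leq\max_kv_k<\bar r$. Let $A=\{r\leq|w|\leq\bar r\}$, and let $\gamma_\rho$ be the positively oriented circle $|w|=\rho$. Let $\Gamma\subset A$ be a union of positively oriented circles around the distinct speeds, so small that our integrands have no other singularities on or inside them. For a function $f$ we define, when the integrals make sense, the kernels
\[
[f](x,y)=\frac1{2\pi\I}\oint_{\gamma_r}\dd w\,\frac{\theta^{x-y}}{w^{x-y+1}}f(w),\qquad
[f]^\circ(x,y)=-\frac1{2\pi\I}\oint_{\Gamma}\dd w\,\frac{\theta^{x-y}}{w^{x-y+1}}f(w).
\]
If $f$ and $g$ are analytic on $\gamma_r$ then $[fg]=[f][g]$. Finally,
\[
q_k(w)=\frac{v_k-\theta}{\theta}\,\frac{w}{v_k-w},\qquad q_{(\ell,n]}=q_{\ell+1}\cdots q_n .
\]
Thus $[q_k]$ is the Markov kernel of a geometric step strictly to the left.

\section{Motivating examples: particle systems with memory}\label{sec:examples}

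\subsection{Moves}\label{sec:moves}

A \emph{configuration} is a sequence of integers $X(\ell+1)>\dots>X(N)$, for some $0\leq\ell\leq N$. A \emph{move} is one of the random maps $X\mapsto X'$ listed below. Each move has a \emph{symbol} $\varphi$, analytic on $A$, which we normalize by $\varphi(\theta)=1$.

In the four discrete moves $p>0$ is a parameter, $X(\ell)=X'(\ell)=\infty$, and the $\xi_k$ are independent with $\ee[z^{\xi_k}]=\varphi(v_kz)/\varphi(v_k)$:
\[
\begin{array}{l|l|l}
\text{move}&\varphi(w)\text{, up to a constant}&X'(k)\\\hline
\text{right Bernoulli}&1+pw&\min\{X(k)+\xi_k,\,X'(k-1)-1\}\\
\text{left Bernoulli}&1+p/w&\min\{X(k)+\xi_k,\,X'(k-1)-1\}\\
\text{right geometric}&1/(1-pw)&\min\{X(k)+\xi_k,\,X(k-1)-1\}\\
\text{left geometric}&1/(1-p/w)&\min\{X(k),\,X'(k-1)-1\}+\xi_k
\end{array}
\]
We need $p<1/\bar r$ in the third line and $p<r$ in the fourth. The radii can be chosen this way whenever the laws of the $\xi_k$ are defined.

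The continuous move has symbol proportional to $e^{p_+w+p_-/w}$, with $p_\pm\geq0$. It runs PushASEP for one unit of time: particle $k$ jumps right at rate $p_+v_k$ if it is not blocked, and left at rate $p_-/v_k$, pushing the particles in its way. This includes TASEP ($p_-=0$) and the trivial move ($p_\pm=0$). For every move, $[\varphi]$ is a Markov kernel.

\subsection{Memory}

Fix memory lengths $\kappa_1,\dots,\kappa_{N-1}\geq0$ and set $\kappa_0=\kappa_N=0$.

In discrete time the $\kappa_k$ are integers. We fix a discrete move and pass from $X_t(k)$ to $X_{t+1}(k)$ by its rule, with $X(k-1)$ and $X'(k-1)$ replaced by $X_{t-\kappa_{k-1}}(k-1)$ and $X_{t+1-\kappa_{k-1}}(k-1)$. For right Bernoulli jumps this is the system of caterpillars of \cite{MR25}. The $k$-th caterpillar has length $\kappa_k+1$ and its sections are $X_t(k),\dots,X_{t-\kappa_k}(k)$.

In continuous time the $\kappa_k$ are real and $\varphi(w)=e^{w-\theta}$. Particle $k$ jumps right at rate $v_k$, provided that its target lies strictly to the left of $X_{t-\kappa_{k-1}}(k-1)$. When all $\kappa_k$ vanish we allow PushASEP as well.

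The \emph{state} at time $t$ is the collection $(X_{t-u}(k))_{0\leq u\leq\kappa_k,\,k\in\set N}$. An \emph{initial state} is any collection of integer paths $(X_t(k))_{-\kappa_k\leq t\leq0}$ which are monotone in the direction of the jumps (and right continuous, in continuous time) and satisfy $X_0(k+1)<X_{-\kappa_k}(k)$. We write $y_k=X_0(k)$. The system \emph{starts at rest} if these paths are constant.

\subsection{Distribution formulas}

Put $\psi=\varphi^t$ and $\lambda_k=\varphi^{\kappa_k}$, and define
\begin{equation}\label{eq:FS}
F_n=\frac{\psi}{\prod_{k=1}^nq_k\lambda_{k-1}},\qquad Q_k^+=[q_k\lambda_k],\qquad
\SN_{(l,n]}=\bigg[\frac1{F_n\prod_{k=1}^lq_k\lambda_k}\bigg]^\circ .
\end{equation}
Let $B^+$ be the random walk whose $k$-th step has kernel $Q_k^+$, and let $\tau^+=\min\{l\geq0:B^+_l>y_{l+1}\}$. Set
\begin{equation}\label{eq:Kepi}
\begin{gathered}
\SN_n^{\epi}(z,x')=\ee_{B_0^+=z}\big[\SN_{(\tau^+,n]}(B^+_{\tau^+},x')\uno{\tau^+<n}\big],\\
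K^{\epi}(n,\cdot\,;n',\cdot)=-[F_n/F_{n'}]\uno{n<n'}+[F_n]\,\SN^{\epi}_{n'}.
\end{gathered}
\end{equation}
This is the hitting kernel of \cite{MR25}, with the symbols normalized at $\theta$.

\begin{thm}\label{thm:rest}
Let any of the above systems start at rest from arbitrary positions $y_1>\dots>y_N$. For $n_1<\dots<n_m$, $a\in\zz^m$ and $t\geq\kappa_1+\dots+\kappa_{n_m-1}$,
\[
\pp\big(X_t(n_j)>a_j,\ j\in\set m\big)=\det\big(I-\bchi_aK^{\epi}\bchi_a\big)_{\ell^2(\{n_1,\dots,n_m\}\times\zz)}.
\]
\end{thm}

The bound on $t$ cannot simply be dropped (Sec.~\ref{sec:example}). The next result covers the remaining times, together with all initial states and all observation points.

\begin{thm}\label{thm:all}
For any of the above systems, any initial state, and any $(n_j,t_j)$ with $t_j\geq0$, the probability $\pp(X_{t_j}(n_j)>a_j,\,j\in\set m)$ is given by \eqref{eq:multi}, with the hitting kernel \eqref{eq:K} of the schedule described in Sec.~\ref{sec:memory}.

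If $n_j$ is non-decreasing and $t_j-\sum_{k<n_j}\kappa_k$ is non-increasing in $j$, then it equals the single Fredholm determinant \eqref{eq:spacelike}. This applies in particular to the joint law of the entire state at any time $t\geq0$.
\end{thm}

Both theorems are proved in Sec.~\ref{sec:memory}.

\section{Determinantal formula for general schedules}\label{sec:det}

\subsection{Setting}

For a configuration $X=(X(k))_{\ell<k\leq N}$ and $b\in\zz\cup\{\infty\}$, the \emph{cap} at $b$ is
\[
(\capp_bX)(k)=\min\{X(k),\,b-(k-\ell-1)\}.
\]
It pushes the particles to the left until none of them exceeds $b$.

A \emph{schedule} is a sequence of stages $s=1,\dots,S$. After stage $s$ the system is in a configuration $Z_s=(Z_s(k))_{\ell_s<k\leq N}$, where $\ell_0=N$ and $\ell_S=0$. Each stage has a symbol $\phi_s$ and a barrier $b_s$, and is of one of two kinds.
\begin{itemize}[leftmargin=*]
\item A \emph{move}. Here $\ell_s=\ell_{s-1}$ and $b_s\in\zz\cup\{\infty\}$. We perform any move of Sec.~\ref{sec:moves}, with fresh randomness, and then apply $\capp_{b_s}$. The symbol $\phi_s$ is that of the move.
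\item The \emph{birth} of particle $k=\ell_{s-1}$. Here $\ell_s=k-1$, $\phi_s=q_k$ and $b_s\in\zz$. We place particle $k$ to the right of $b_s$ and of all other particles, and then apply $\capp_{b_s}$. We denote this stage by $\sigma_k$.
\end{itemize}

We fix \emph{observation points} $(n_j,s_j)$, $j\in\set m$, with $\ell_{s_j}<n_j\leq N$, numbered so that $s_1\geq\dots\geq s_m$. Observation $j$ is made just after stage $s_j$; within one stage, larger indices are observed first. Thus $j$ precedes $i$ exactly when $i<j$. The points are \emph{space-like} if $n_1\leq\dots\leq n_m$. For $a\in\zz^m$ we want to compute
\[
\mathsf P=\pp\big(Z_{s_j}(n_j)>a_j,\ j\in\set m\big).
\]
We write $\nu_j=n_j-\ell_{s_j}$ and $\pi_j=q_{(\ell_{s_j},n_j]}$.

Caps describe the effect of a leading particle whose trajectory is given.

\begin{lem}\label{lem:leader}
Suppose that a discrete move is performed with prescribed values $X(\ell)=c>X(\ell+1)$ and $X'(\ell)=d$ in place of $\infty$. The result is the same as that of
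\begin{enumerate}[label=\upshape(\alph*)]
\item the free move followed by $\capp_{d-1}$, in the two Bernoulli cases;
\item the free move followed by $\capp_{c-1}$, in the right geometric case;
\item $\capp_{d-1}$ followed by the free move, in the left geometric case.
\end{enumerate}
Running TASEP behind a leader fixed at $c$ is the same as running it freely and then applying $\capp_{c-1}$.
\end{lem}

\begin{proof}
Add $k$ to the position of particle $k$. The terms $-1$ disappear from the rules, and a cap becomes the minimum with a constant. Then (a) follows by induction on $k$. In (b), the leader and the cap affect only the first particle. In (c), capping $X(k)$ for $k>\ell+1$ makes no difference, because $X'(k-1)$ does not exceed the constant. Finally, the minimum with a constant turns the free jump $X(k)\mapsto\min\{X(k)+1,X(k-1)\}$ into the same jump with a leader at that constant.
\end{proof}

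\subsection{Truncation operators}

Let $\CO$ be the space of functions analytic on $A$. Let $\CM$ be the space of functions meromorphic on $A$ with poles only at the speeds, and put $\CM_{(\ell,n]}=q_{(\ell,n]}\CO$. Then $\dim\CM_{(\ell,n]}/\CO=n-\ell$.

Let $\delta_x(w)=(w/\theta)^x$. For $f\in\CM$ denote by $f^-(x)$ and $f^+(x)$ the coefficients of $\delta_x$ in the Laurent expansions of $f$ on $\gamma_r$ and on $\gamma_{\bar r}$, and put $f^\circ=f^--f^+$. Then
\[
(\delta_yf)^-(x)=[f](x,y),\qquad(\delta_yf)^\circ(x)=[f]^\circ(x,y).
\]
We say that $f$ has \emph{degree at most $b$} if $f^+(x)=0$ for $x>b$. For $b\in\zz$ define
\[
P_bf=\sum_{x>b}f^+(x)\delta_x,\qquad\Pi_b^+=I-P_b,\qquad\Pi_b^-f=\sum_{x\leq b}f^-(x)\delta_x,\qquad E_b=\Pi_b^+-\Pi_b^-.
\]
The operators $P_b$ and $\Pi_b^-$ take values in $\CO$. Hence
\begin{equation}\label{eq:E}
E_bf-f\in\CO,\qquad(E_bf)^-=\chi_bf^\circ,\qquad E_b\CO=0.
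\end{equation}
Both $f^\circ$ and $E_bf$ depend only on the principal parts of $f$ at the speeds, so we use them also for functions which are meromorphic only near the speeds. We set $\Pi^\pm_\infty=I$ and $E_\infty=0$.

Let $\mu_i(f)=\frac1{2\pi\I}\oint_\Gamma w^{i-1}f(w)\,\dd w$. The map $\mu=(\mu_1,\dots,\mu_N)$ identifies $\CM_{(0,N]}/\CO$ with $\cc^N$. Indeed, if $\mu(f)=0$, then the sum of the principal parts of $f$ has at most $N$ poles and is $O(w^{-N-1})$ at infinity, so it vanishes.

\subsection{Configurations as exterior products}

Let $\CW_d$ be the Banach algebra of absolutely convergent Laurent series on $\gamma_{\bar r}^{\,d}$. For $f_1,\dots,f_d\in\CW_1$ put $f_1\wedge\dots\wedge f_d=\det[f_k(w_i)]_{i,k}\in\CW_d$. Since $\CW_1$ is a weighted $\ell^1$ space, a bounded operator $L$ on $\CW_1$ induces a bounded operator $L^\wedge$ on $\CW_d$, acting in each variable, and
\[
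L^\wedge(f_1\wedge\dots\wedge f_d)=Lf_1\wedge\dots\wedge Lf_d.
\]
This applies to $P_b$, to $\Pi_b^+$ and to multiplication operators. Define
\[
e_k^\ell(x)=(w/v_k)^xq_{(\ell,k]}(w),\qquad\omega_\ell(X)=e^\ell_{\ell+1}(X(\ell+1))\wedge\dots\wedge e_N^\ell(X(N)),
\]
with the empty product equal to $1$. We will use three facts about these functions:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $e_k^\ell(x)$ has degree at most $x$;
\item\label{E2} $e_k^\ell(x)^-$ vanishes below $x+k-\ell$;
\item\label{E3} $e_k^\ell(x)\in\CM_{(\ell,k]}\setminus\CM_{(\ell,k-1]}$, and its class modulo $\CM_{(\ell,k-1]}$ does not depend on $x$.
\end{enumerate}

We have $\|\omega_\ell(X)\|\leq C\prod_k(\bar r/v_k)^{X(k)}$. Caps and pushes move particles only to the left, and $\varphi(\bar r)<\infty$ for each move. Therefore $\ee\|\omega_{\ell_s}(Z_s)\|<\infty$, and all expectations below converge in norm.

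\begin{lem}\label{lem:cap}
For $b\in\zz$ we have $(\Pi_b^+)^\wedge\omega_\ell(X)=\omega_\ell(\capp_bX)$. Moreover, if $X'$ arises from $X$ by the birth of particle $k$ with barrier $b$, then
\[
e_k^{k-1}(b)\wedge(\Pi_b^+q_k)^\wedge\omega_k(X)=\omega_{k-1}(X').
\]
\end{lem}

\begin{proof}
Let $Y=\capp_bX$. The indices with $X(k)+k-\ell>b$ form an initial segment $\ell<k\leq n$. For $k>n$ we have $Y(k)=X(k)\leq b$, so by \ref{E1} these factors are fixed by $\Pi_b^+$.

Let $k\leq n$. By \ref{E2}, $\Pi_b^-$ kills both $e_k^\ell(X(k))$ and $e_k^\ell(Y(k))$. Using \ref{E1} for the second function,
\[
\Pi_b^+e_k^\ell(X(k))=E_be_k^\ell(X(k)),\qquad e_k^\ell(Y(k))=E_be_k^\ell(Y(k)).
\]
By \ref{E3}, the families $(e_k^\ell(X(k)))_{k\leq n}$ and $(e_k^\ell(Y(k)))_{k\leq n}$ are bases of $\CM_{(\ell,n]}/\CO$ related by a unitriangular matrix. Since $E_b\CO=0$, their images under $E_b$ have the same exterior product. This proves the first identity.

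For the second, apply the first to the configuration $(x,X)$ with $x$ large. We have $\omega_{k-1}(x,X)=e_k^{k-1}(x)\wedge q_k^\wedge\omega_k(X)$, and the one-particle case gives $\Pi_b^+e_k^{k-1}(x)=e_k^{k-1}(b)$.
\end{proof}

\begin{lem}\label{lem:move}
For every move $X\mapsto X'$ with symbol $\varphi$,
\[
\varphi^\wedge\omega_\ell(X)=\Big(\prod_{k>\ell}\varphi(v_k)\Big)\,\ee\,\omega_\ell(X').
\]
\end{lem}

\begin{proof}
The normalization of $\varphi$ is irrelevant here, and by relabeling we may take $\ell=0$. For discrete moves we use induction on the number of particles. Write $c=X(1)$, $\epsilon_d=(w/v_1)^d$ and $\omega=\omega_1(X(2),\dots,X(N))$. Then $\omega_0(X)=q_1^\wedge(\epsilon_c\wedge\omega)$, and the factors of $\omega$ have degree at most $c-1$.

Let $L_d$ be $\Pi^+_{d-1}\varphi$, $\Pi^+_{c-1}\varphi$ or $\varphi\Pi^+_{d-1}$ in cases (a), (b), (c) of Lem.~\ref{lem:leader}. By Lems.~\ref{lem:leader} and \ref{lem:cap} and the induction hypothesis, it is enough to prove
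\begin{equation}\label{eq:step}
\varphi\epsilon_c\wedge\varphi^\wedge\omega=\varphi(v_1)\sum_d\pp(X'(1)=d)\;\epsilon_d\wedge L_d^\wedge\omega .
\end{equation}
In all cases $\varphi\epsilon_c=\varphi(v_1)\sum_d\pp(X'(1)=d)\epsilon_d$. Note also that
\begin{equation}\label{eq:top}
\epsilon_d\wedge\omega'=\epsilon_d\wedge(\Pi^+_{d-1})^\wedge\omega'\quad\text{if the factors of $\omega'$ have degree at most $d$.}
\end{equation}

In the Bernoulli cases, the factors of $\varphi^\wedge\omega$ have degree at most $d$ for both possible values of $d$. So \eqref{eq:top} gives \eqref{eq:step}.

In the right geometric case, $P_{c-1}(\varphi f)$ is a multiple of $\varphi\epsilon_c$ whenever $f$ has degree at most $c-1$. Hence $\varphi\epsilon_c\wedge\varphi^\wedge\omega=\varphi\epsilon_c\wedge(\Pi^+_{c-1}\varphi)^\wedge\omega$, which gives \eqref{eq:step}.

In the left geometric case take $\varphi=1/(1-p/w)$ and put $\Xi_d=\varphi\epsilon_d\wedge L_d^\wedge\omega$. The left side of \eqref{eq:step} is $\Xi_c$. From $\varphi\epsilon_d=\epsilon_d+(p/v_1)\varphi\epsilon_{d-1}$ and \eqref{eq:top},
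\[
\Xi_d=\epsilon_d\wedge L_d^\wedge\omega+(p/v_1)\,\Xi_{d-1}.
\]
Iterating gives \eqref{eq:step}, since $(p/v_1)^j\|\Xi_{c-j}\|\leq C(p/\bar r)^j\to0$.

Finally, differentiate the two Bernoulli identities at $p=0$. If $\mathcal L$ is the generator of PushASEP and $h(w)=p_+w+p_-/w$, we get
\[
\mathcal L\omega_0=\Big(\sum_ih(w_i)-\sum_kh(v_k)\Big)\omega_0.
\]
The operator $\mathcal L$ is bounded on the functions of $X$ which are $O(\prod_k(\bar r/v_k)^{X(k)})$, with the weighted supremum norm. So we may exponentiate, which proves the continuous case.
\end{proof}

\begin{lem}\label{lem:obs}
Let $\ell<n\leq N$, $\pi=q_{(\ell,n]}$ and $J_\zeta=\pi\big(I+(\zeta-1)P_a\big)\pi^{-1}$. Then
\[
\frac1{2\pi\I}\oint_{\gamma_2}\frac{\dd\zeta}{\zeta^{n-\ell}(\zeta-1)}\,J_\zeta^\wedge\omega_\ell(X)=\uno{X(n)>a}\,\omega_\ell(X).
\]
\end{lem}

\begin{proof}
Put $h_k=e_k^\ell(X(k))/\pi$. For $k\leq n$ this is a Laurent polynomial whose exponents are at least $X(k)-(n-k)\geq X(n)$. For $k\geq n$ it has degree at most $X(k)\leq X(n)$.

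If $X(n)>a$, then $J_\zeta$ multiplies the factors with $k\leq n$ by $\zeta$. The polynomial $J_\zeta^\wedge\omega_\ell(X)$ is then divisible by $\zeta^{n-\ell}$, and the integral is its value at $\zeta=1$. If $X(n)\leq a$, then $J_\zeta$ fixes the factors with $k\geq n$. The polynomial has degree less than $n-\ell$, and the integral vanishes.
\end{proof}

\subsection{A determinant of size \texorpdfstring{$N$}{N}}

Put $L_s=\Pi^+_{b_s}\phi_s$. Let $C=(C_1,\dots,C_m)$ be linear maps $\CM\to\CO$. For $k\in\set N$ define $\sg_k[C]$ as follows. Start with $e_k^{k-1}(b_{\sigma_k})$ at the end of stage $\sigma_k$. Then apply, in chronological order, $L_s$ at each later stage $s$ and $\pi_j(I-C_j)\pi_j^{-1}$ at each later observation $j$ (including those with $s_j=\sigma_k$). After stage $s$ the function lies in $\CM_{(\ell_s,N]}$.

Truncations only add elements of $\CO$, and the symbols of moves do not vanish at the speeds. Hence $\sg_k[0]\in\CM_{(0,k]}\setminus\CM_{(0,k-1]}$, and we may define
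\[
D[C]=\frac{\det[\mu_i(\sg_k[C])]_{i,k\in\set N}}{\det[\mu_i(\sg_k[0])]_{i,k\in\set N}}.
\]

\begin{prop}\label{prop:finite}
For arbitrary observation points,
\begin{equation}\label{eq:finite}
\mathsf P=\oint_{\gamma_2}\!\cdots\oint_{\gamma_2}\prod_{j=1}^m\frac{\dd\zeta_j}{2\pi\I\,\zeta_j^{\nu_j}(\zeta_j-1)}\;D\big[((1-\zeta_j)P_{a_j})_j\big].
\end{equation}
If the points are space-like, then $\mathsf P=D[(\Pi^-_{a_j})_j]$.
\end{prop}

\begin{proof}
Take $C_j=(1-\zeta_j)P_{a_j}$ and apply Lems.~\ref{lem:cap}, \ref{lem:move} and \ref{lem:obs} in chronological order. They show that the $\zeta$-integral of $\sg_1[C]\wedge\dots\wedge\sg_N[C]$, with the weights in \eqref{eq:finite}, equals $c\,\ee[\uno{\mathcal E}\,\omega_0(Z_S)]$. Here $\mathcal E$ is the event defining $\mathsf P$, and $c>0$ does not depend on the observations.

The functionals $\mu_i$ are not continuous on $\CW_1$, so we approximate them. Let $q=q_{(0,N]}$ and $\mu_i^b(f)=\mu_i(qP_b(f/q))$. These are bounded functionals on $\CW_1$. For $f\in\CM_{(0,N]}$ we have $f/q\in\CO$, so $\mu_i^b(f)\to\mu_i(f)$ as $b\to-\infty$. The description of the $h_k$ in the last proof, with $n=N$, and \ref{E3} give
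\[
\det[\mu_i^b(e_k^0(X(k)))]=c'\,\uno{X(N)>b},
\]
where $c'\neq0$ does not depend on $X$ or $b$. Apply $\mu_1^b\otimes\dots\otimes\mu_N^b$ to the identity of the previous paragraph and let $b\to-\infty$. The $\zeta$-integral of $\det[\mu_i(\sg_k[C])]$ is then seen to be $cc'\mathsf P$. The case without observations gives $\det[\mu_i(\sg_k[0])]=cc'$. This proves \eqref{eq:finite}.

Now let the points be space-like. Fix $j$, write $(n,\ell,\pi,a,\zeta)$ for $(n_j,\ell_{s_j},\pi_j,a_j,\zeta_j)$, and put $z=1/\zeta$. Since $E_a\Pi_a^-=0$,
\[
I+(\zeta-1)P_a=\zeta\,\big(I-(1-z)E_a\big)\big(I-(1-z)\Pi_a^-\big).
\]
Let $\mathcal V=\CM_{(\ell,n]}$, which has codimension $N-n$ in $\CM_{(\ell,N]}$, and let $J=\pi(I-(1-z)E_a)\pi^{-1}$. By \eqref{eq:E}, $J$ is the identity on $\mathcal V$, and $Jf-zf\in\mathcal V$ for all $f$.

The numerator of $D$ is an alternating multilinear form $\Theta$ in the $N-\ell$ functions present just after observation $j$. All later observations have $n_i\leq n$. So any argument in $\mathcal V$ ends up in $\CM_{(0,n]}$, as do the $\ell$ functions born later. Since $\mu(\CM_{(0,n]})$ has dimension $n$, the form $\Theta$ vanishes whenever more than $n-\ell$ of its arguments lie in $\mathcal V$.

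By column operations, any $N-\ell$ arguments can be arranged so that $n-\ell$ of them lie in $\mathcal V$. It follows that applying $J$ to all arguments multiplies $\Theta$ by $z^{N-n}$. The scalar $\zeta$ contributes $\zeta^{N-\ell}$. Doing this for each $j$ in turn gives
\[
D\big[((1-\zeta_j)P_{a_j})_j\big]=\prod_j\zeta_j^{\nu_j}\cdot D\big[((1-1/\zeta_j)\Pi^-_{a_j})_j\big].
\]
The last factor is a polynomial in the $1/\zeta_j$, so \eqref{eq:finite} returns its value at $\zeta_j=\infty$.
\end{proof}

\section{Explicit biorthogonalization scheme}\label{sec:scheme}

\subsection{Main result: representation by hitting times}

Put $R_s=\phi_1\cdots\phi_s$ and $G_j=R_{s_j}/\pi_j$. Thus $G_j$ is $q_{(n_j,N]}$ times the symbols of the moves up to stage $s_j$.

Let $B$ be the random walk which runs backwards through the schedule, passing from $B_s$ to $B_{s-1}$ with kernel $[\phi_s]$. Let $\tau$ be the first stage $s\geq1$ which it visits with $B_s>b_s$, and $\tau=0$ if there is none. Define
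\[
H_{j,s}=\begin{cases}[R_s/G_j]^\circ,&s\leq s_j,\\ [R_s/G_j],&s>s_j,\end{cases}
\]
and
\begin{multline}\label{eq:K}
K(i,x;j,x')=-[G_i/G_j](x,x')\uno{i<j}-[G_i/G_j]^\circ(x,x')\uno{i>j}\\
+\sum_{z\in\zz}[1/\pi_i](x,z)\,\ee_{B_{s_i}=z}\big[H_{j,\tau}(B_\tau,x')\uno{\tau\geq1}\big].
\end{multline}
The sum is finite because $1/\pi_i$ is a polynomial in $1/w$. The second term vanishes unless $n_i<n_j$, so it is absent for space-like points.

\begin{thm}\label{thm:main}
For every schedule, all observation points and all $a\in\zz^m$,
\begin{equation}\label{eq:multi}
\mathsf P=\oint_{\gamma_2}\!\cdots\oint_{\gamma_2}\prod_{j=1}^m\frac{\dd\zeta_j}{2\pi\I\,\zeta_j^{\nu_j}(\zeta_j-1)}\;\det\big(I+(\zeta-1)\chi_aK\chi_a\big)_{\ell^2(\set m\times\zz)},
\end{equation}
where $\zeta$ acts as multiplication by $\zeta_j$ on $\{j\}\times\zz$. If the points are space-like, then
\begin{equation}\label{eq:spacelike}
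\mathsf P=\det\big(I-\bchi_aK\bchi_a\big)_{\ell^2(\set m\times\zz)}.
\end{equation}
\end{thm}

\subsection{The hitting problem}

The next lemma is algebraic. About the stages which are not births, it uses only that their symbols belong to $\CO$.

\begin{lem}\label{lem:hit}
Let $f_0$ be analytic near the speeds, put $f_s=R_sf_0$, and let $s_*$ be such that $f_{s_*}\in\CM$. Define $U_s\in\CM$ by $U_0=0$ and
\[
U_s=\Pi^-_{b_s}(\phi_sU_{s-1})+\begin{cases}E_{b_s}f_s,&s\leq s_*,\\(I-\Pi^-_{b_s})f_s,&s>s_*.\end{cases}
\]
Then:
\begin{enumerate}[label=\upshape(\alph*)]
\item $U_s-f_s$ is analytic at the speeds.
\item $U_s^-=\bchi_{b_s}[\phi_s]U_{s-1}^-+\chi_{b_s}h_s$, where $h_s=f_s^\circ$ for $s\leq s_*$ and $h_s=f_s^-$ for $s>s_*$.
\item The function
\[
\Delta_s=\begin{cases}U_s-L_sU_{s-1},&s\leq s_*,\\(U_s-f_s)-L_s(U_{s-1}-f_{s-1}),&s>s_*,\end{cases}
\]
vanishes if $s$ is not a birth, and is a multiple of $e_k^{k-1}(b_s)$ if $s=\sigma_k$.
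\end{enumerate}
\end{lem}

\begin{proof}
If $b_s<\infty$, then (a) follows from \eqref{eq:E} and the fact that $\Pi^-_{b_s}$ takes values in $\CO$. If $b_s=\infty$, then $\phi_s\in\CO$ and $U_s-f_s=\phi_s(U_{s-1}-f_{s-1})$, so (a) follows by induction. Part (b) follows from \eqref{eq:E} by taking coefficients on $\gamma_r$.

For (c), substitute $\Pi^-_{b_s}=\Pi^+_{b_s}-E_{b_s}$. In both cases this gives
\[
\Delta_s=E_{b_s}\big(\phi_s(f_{s-1}-U_{s-1})\big).
\]
By (a), the argument of $E_{b_s}$ is analytic at the speeds unless $s$ is a birth. If $s=\sigma_k$, it has at most a simple pole at $v_k$. Then $\Delta_s$ is a multiple of $E_{b_s}e_k^{k-1}(b_s)$, which equals $e_k^{k-1}(b_s)$ by \ref{E1} and \ref{E2}.
\end{proof}

When the $[\phi_s]$ are Markov kernels, (b) is the first step decomposition of
\begin{equation}\label{eq:Uhit}
U_s^-(z)=\ee_{B_s=z}\big[h_\tau(B_\tau)\uno{\tau\geq1}\big].
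\end{equation}
The expectation converges absolutely. Indeed, each $\chi_{b_s}h_s$ is summable with weight $(r/\theta)^x$, and each $[\phi_s]$ preserves this property.

\subsection{Proof of Thm.~\ref{thm:main}}

For $j\in\set m$ and $x'\in\zz$, let $U_s$ and $f_s$ be given by Lem.~\ref{lem:hit} with $f_0=\delta_{x'}/G_j$ and $s_*=s_j$. This is allowed, because $1/G_j$ is analytic at the speeds and $f_{s_j}=\pi_j\delta_{x'}$. Define
\begin{equation}\label{eq:Kpm}
K^\pm(i,x;j,x')=\Big(\frac{U_{s_i}-\uno{i<j}f_{s_i}}{\pi_i}\Big)^{\!\pm}(x).
\end{equation}
We have $h_s=H_{j,s}(\cdot,x')$ and $f_{s_i}/\pi_i=\delta_{x'}G_i/G_j$. So by \eqref{eq:Uhit}, $K^-$ is the sum of the first and third terms of \eqref{eq:K}. By Lem.~\ref{lem:hit}(a), $K^+=K^--\uno{i\geq j}[G_i/G_j]^\circ$. Hence $K^+=K$ always, and $K^-=K$ for space-like points.

Fix a sign $\pm$ and a finitely supported function $\mathsf c$ on $\set m\times\zz$, and let $C_jf=\sum_x\mathsf c(j,x)f^\pm(x)\delta_x$. We claim that
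\begin{equation}\label{eq:EM}
D[C]=\det(I-\mathsf cK^\pm).
\end{equation}

Let $\beta\in\cc^N$, and let $\eta$ be a vector indexed by the support of $\mathsf c$. Evolve a function $V$, starting from $0$, as follows. Apply $L_s$ at each stage, add $\beta_ke_k^{k-1}(b_{\sigma_k})$ at the end of stage $\sigma_k$, and subtract $\pi_j\sum_x\eta_{j,x}\delta_x$ at observation $j$. Let $V^{(i)}$ be its value just before observation $i$, and $V^{\mathrm{end}}$ its final value. Consider the linear map
\[
\mathcal T:(\beta,\eta)\longmapsto\Big(\mu(V^{\mathrm{end}}),\ \big(\eta_{i,x}-\mathsf c(i,x)(V^{(i)}/\pi_i)^\pm(x)\big)_{i,x}\Big)
\]
as a $2\times2$ block matrix. We compute its determinant by taking the two Schur complements.

The block $\mathcal T_{22}$ is unitriangular, since $V^{(i)}$ involves only the $\eta_{j,\cdot}$ with $j>i$. The second component of $\mathcal T$ vanishes exactly when each observation acts on $V$ as $\pi_j(I-C_j)\pi_j^{-1}$. So the Schur complement of $\mathcal T_{22}$ is $[\mu_i(\sg_k[C])]$, and $\det\mathcal T=\det[\mu_i(\sg_k[C])]$.

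The block $\mathcal T_{11}=[\mu_i(\sg_k[0])]$ is invertible. Let $\eta$ be the indicator of $(j,x')$. By Lem.~\ref{lem:hit}(c) there is a $\beta$ for which $V$ equals $U_s$ before observation $j$ and $U_s-f_s$ after it. By Lem.~\ref{lem:hit}(a), this $\beta$ makes the first component of $\mathcal T$ vanish. By \eqref{eq:Kpm}, the second component is then the column $(j,x')$ of $I-\mathsf cK^\pm$. So $\det\mathcal T=\det[\mu_i(\sg_k[0])]\det(I-\mathsf cK^\pm)$, which proves \eqref{eq:EM}.

Now use \eqref{eq:EM} with the sign $+$ and $\mathsf c(j,x)=(1-\zeta_j)\uno{a_j<x\leq M}$, and with the sign $-$ and $\mathsf c(j,x)=\uno{-M<x\leq a_j}$. Letting $M\to\infty$, which is justified in Appdx.~\ref{app}, we get
\[
D\big[((1-\zeta_j)P_{a_j})_j\big]=\det\big(I+(\zeta-1)\chi_aK^+\chi_a\big),\qquad D\big[(\Pi^-_{a_j})_j\big]=\det\big(I-\bchi_aK^-\bchi_a\big).
\]
The theorem follows from Prop.~\ref{prop:finite}.\qed

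\subsection{The biorthogonalization problem}

We now work in the abstract setting of \cite[Sec.~4]{MR25}, where our $\lambda_k$ are called $a_k$. Let $\psi$ and $\lambda_1,\dots,\lambda_{N-1}$ be analytic and non-zero on $A$, with $\lambda_k(\theta)=1$, and put $\lambda_0=\lambda_N=1$. Assume that $\lambda_k$ is analytic on $\{|w|\geq r\}$ and is $O(w^{\kappa_k})$ at infinity for an integer $\kappa_k\geq0$, and that $Q_k^+=[q_k\lambda_k]$ is a Markov kernel. For arbitrary $\vec y\in\zz^N$ define $K^{\epi}$ by \eqref{eq:FS} and \eqref{eq:Kepi}.

Consider the two families
\begin{align*}
g_k&=(q_1\lambda_1)\cdots(q_{k-1}\lambda_{k-1})\,q_k\delta_{y_k},\\
\tilde g_k&=(\Pi^+_{y_1}q_1\lambda_1)\cdots(\Pi^+_{y_{k-1}}q_{k-1}\lambda_{k-1})\,q_k\delta_{y_k}.
\end{align*}
For either of them, say $g^*$, put $\Psi^n_{n-k}=(F_ng_k^*)^-$. Let $\mathbb V_n$ be the span of the functions $x\mapsto x^i(v/\theta)^x$, where $v$ is one of $v_1,\dots,v_n$ and $i$ is less than its multiplicity among them. Let $(\Phi^n_{n-k})_{k\in\set n}$ be the basis of $\mathbb V_n$ which is biorthogonal to $(\Psi^n_{n-k})_{k\in\set n}$ in the pairing $\sum_x\Psi(x)\Phi(x)$, and set
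\[
K[g^*](n,x;n',x')=-[F_n/F_{n'}](x,x')\uno{n<n'}+\sum_{k=1}^{n'}\Psi^n_{n-k}(x)\Phi^{n'}_{n'-k}(x').
\]
The kernel studied in \cite{MR25} is $K[g]$, and the main theorem there states that $K[g]=K^{\epi}$ under \eqref{eq:spacing}.

\begin{thm}\label{thm:biorth}
For every $\vec y\in\zz^N$ both biorthogonalization problems have a unique solution, and:
\begin{enumerate}[label=\upshape(\roman*)]
\item $K[\tilde g]=K^{\epi}$.
\item If \eqref{eq:spacing} holds, then $\tilde g=g$. If $\lambda_1$ has exact degree $\kappa_1$ at infinity and $y_1-y_2<\kappa_1$, then $K[g]\neq K^{\epi}$.
\item $K[g]$ is given by \eqref{eq:Kepi} with $\SN_n^{\epi}$ replaced by
\[
\Big(Q_1^+\cdots Q_n^+-(Q_1^+-\chi_{y_1}\bar Q_1^+)\cdots(Q_n^+-\chi_{y_n}\bar Q_n^+)\Big)\big[1/(\psi\lambda_n)\big],\qquad\bar Q_k^+=[q_k\lambda_k]^\circ.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For either family $g_k^*\in\CM_{(0,k]}\setminus\CM_{(0,k-1]}$, so $g_1^*,\dots,g_n^*$ is a basis of $\CM_{(0,n]}/\CO$. Let $U^{n,x'}=\sum_{k\leq n}c_k(x')g_k^*$ be the unique combination with the same principal parts as $\delta_{x'}/F_n$.

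Each $c_k(x')$ is a fixed linear combination of the numbers $\mu_i(\delta_{x'}/F_n)$, so $c_k\in\mathbb V_n$. For $l\leq n$ we have $F_ng_l^*\in\CO$. Hence $\sum_{x'}\Psi^n_{n-l}(x')\delta_{x'}/F_n=g_l^*$ uniformly on $\Gamma$, and so $\sum_{x'}\Psi^n_{n-l}(x')c_k(x')=\uno{k=l}$. As $\dim\mathbb V_n=n$, the solution exists, is unique, and is $\Phi^n_{n-k}=c_k$. The sum in $K[g^*]$ is therefore $(F_nU^{n',x'})^-(x)$, and it remains to compute $(U^{n,x'})^-$.

(i) Apply Lem.~\ref{lem:hit} to the following stages: the birth of $N$, a stage with symbol $\lambda_{N-1}$ and barrier $\infty$, the birth of $N-1$, and so on, ending with the birth of $1$. Take $b_{\sigma_k}=y_k$, $s_*=S$ and $f_S=\delta_{x'}/F_n$. By part (c), $U_S$ is a combination of the $\tilde g_k$. By part (a), it has the principal parts of $f_S$. Hence $U_S=U^{n,x'}$. Part (b) gives
\[
U^-_{\sigma_k}=\bchi_{y_k}Q_k^+U^-_{\sigma_{k+1}}+\chi_{y_k}\SN_{(k-1,n]}(\cdot,x'),
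\]
with the first term absent for $k=N$. Since $\SN_{(l,n]}=0$ for $l\geq n$, this recursion gives $U_S^-=\SN_n^{\epi}(\cdot,x')$.

(ii) Multiplication by $q_k\lambda_k$ raises the degree by at most $\kappa_k$, and $q_k\delta_{y_k}$ has degree $y_k$. So under \eqref{eq:spacing} no truncation has any effect. In general $g_1=\tilde g_1$ and $g_2-\tilde g_2=P_{y_1}g_2\in\CO$, so the two families have the same $\Phi^2$. The blocks of their kernels with $n=n'=2$ thus differ by $(F_2P_{y_1}g_2)^-(x)\Phi^2_0(x')$. This is non-zero when the degree $y_2+\kappa_1$ of $g_2$ exceeds $y_1$.

(iii) Put $u_n=\delta_{x'}/(\psi\lambda_n)$ and $u_{k-1}=(I-E_{y_k})(q_k\lambda_ku_k)$. All the $u_k$ lie in $\CO$, and $E_{y_k}(q_k\lambda_ku_k)$ is a multiple of $q_k\delta_{y_k}$. Since $\delta_{x'}/F_n=q_1\lambda_1\cdots q_n\lambda_nu_n$, telescoping shows that $\delta_{x'}/F_n-u_0$ is a combination of $g_1,\dots,g_n$. It therefore equals $U^{n,x'}$. Finally, $u_{k-1}^-=(Q_k^+-\chi_{y_k}\bar Q_k^+)u_k^-$ by \eqref{eq:E}.
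\end{proof}

\section{Application to particle systems}\label{sec:appl}

\subsection{Systems with memory}\label{sec:memory}

As in \cite{MR23,MR25}, shift the time of each particle by setting
\[
T_k=-\sum_{i<k}\kappa_i,\qquad Y_u(k)=X_{u-T_k}(k).
\]
For $u\geq T_k$, particle $k$ of $Y$ follows the memoryless rule. For $T_{k+1}\leq u\leq T_k$, the path $Y_u(k)$ is prescribed by the initial state. By Lem.~\ref{lem:leader}, $Y$ is realized by the following schedule.

Start with the birth of $N$ with barrier $y_N$. Then, for $k=N-1,\dots,1$, cover the time interval $[T_{k+1},T_k]$ as in the list below, and follow this by the birth of $k$ with barrier $y_k$.
\begin{itemize}[leftmargin=*]
\item For Bernoulli jumps, the step $u\to u+1$ is a move with barrier $Y_{u+1}(k)-1$.
\item For right geometric jumps, it is a move with barrier $Y_u(k)-1$.
\item For left geometric jumps, it is a trivial move with barrier $Y_{u+1}(k)-1$, followed by a move with barrier $\infty$.
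\item In continuous time, an interval $[u,u')$ on which $Y(k)$ is constant is a move with symbol $\varphi^{u'-u}$ and barrier $Y_u(k)-1$.
\end{itemize}
The births do not displace the particles already present, since $Y_{T_k}(k+1)<y_k$. After time $T_1=0$ we use moves with barrier $\infty$, up to the last observation. In continuous time we also split the intervals at the observation times.

\begin{proof}[Proof of Thm.~\ref{thm:all}]
We have $X_{t_j}(n_j)=Y_{t_j+T_{n_j}}(n_j)$. This is the position of particle $n_j$ after the last stage ending at time $t_j+T_{n_j}$. Number the observations by decreasing stage and apply Thm.~\ref{thm:main}. The stated monotonicity makes the points space-like. In the state at time $t$, the random entries for particle $k$ are observed at shifted times in $[t+T_{k+1},t+T_k]$, so they form a space-like family.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rest}]
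Particles with labels above $n_m$ play no role, so take $N=n_m$. By the assumption on $t$, all observations occur after the last birth. Hence $\tau\leq\sigma_1\leq s_j$ for every $j$, and $G_j=F_{n_j}R_{\sigma_1}$.

Between the births of $k+1$ and $k$, all finite barriers equal $y_k-1$, and they can be ignored. For left jumps these caps do not affect the particles, so we delete them from the schedule. For right jumps, if $B_{\sigma_k}\leq y_k$ then $B_{\sigma_k-1}\leq y_k-1$, and $B$ does not move right during the moves. So it is never stopped by these barriers.

The walk $B_l^+=B_{\sigma_{l+1}}$ has step kernels $[q_l\lambda_l]$, and $R_{\sigma_1}/R_{\sigma_{l+1}}=\prod_{k\leq l}q_k\lambda_k$. Thus $H_{j,\sigma_{l+1}}=\SN_{(l,n_j]}$. The steps of $B$ from $s_i$ down to $\sigma_1$ combine with $[1/\pi_i]$ to give $[F_{n_i}]$. So \eqref{eq:K} reduces to \eqref{eq:Kepi}, and \eqref{eq:spacelike} finishes the proof.
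\end{proof}

\begin{rem}
If the memory lengths are bounded below by a positive constant, Thm.~\ref{thm:all} applies also to systems with labels in $\zz$. Indeed, if $k$ is less than all the observed labels and $T_k$ exceeds all the shifted observation times, then the particles with labels below $k$ can be removed.
\end{rem}

\subsection{Two caterpillars}\label{sec:example}

Take right Bernoulli jumps with $p=1$, and let $N=2$, $v_1=v_2=v<\bar r<1$, $\kappa_1=2$ and $\vec y=(0,-1)$, at rest. The second particle is blocked up to time $2$, so $\pp(X_t(2)>-1)=0$ for $t\leq2$. Up to constant factors,
\begin{gather*}
F_2=\frac{(1+w)^{t-2}(v-w)^2}{w^2},\qquad g_1=\tilde g_1=\frac w{v-w},\\
g_2=\frac{w(1+w)^2}{(v-w)^2},\qquad\tilde g_2=\frac{w(1+w)^2}{(v-w)^2}-w.
\end{gather*}
By biorthogonality, the Fredholm determinant of $K[g^*]$ for $n=2$ and $a=-1$ is
\[
\frac{W(P_{-1}h_1,P_{-1}h_2)}{W(h_1,h_2)},
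\]
where $W$ is the Wronskian at $v$ and $h_1,h_2$ is any basis of the span of $F_2g_1^*$ and $F_2g_2^*$.

For $K[g]$ and $t=2$, take $h_1=(v-w)/w$ and $h_2=(1+w)^2/w$. The ratio is $-v^2/(1+v)^2<0$. So the original biorthogonal ensemble does not describe the system without \eqref{eq:spacing}.

For $K[\tilde g]=K^{\epi}$, take $h_1=(1+w)^{t-2}/w$ and $h_2=(1+w)^{t-2}$. At $t=2$ the ratio is $0$, in agreement with Thm.~\ref{thm:rest}. At $t=0$ it is $v^2$. So at small times $K^{\epi}$ does have to be replaced by \eqref{eq:K}.

\subsection{TASEP behind a moving wall}

Start continuous time TASEP from any $y_1>\dots>y_N$, and allow the first particle to jump at time $t$ only to sites not exceeding $b(t)$. Here $b$ is integer valued, non-decreasing and right continuous, with $b(0)\geq y_1$.

By Lem.~\ref{lem:leader}, this process is realized by $N$ births with barriers $y_N,\dots,y_1$, followed by one move for each interval $[t,t')$ on which $b$ is constant. That move has symbol $e^{(t'-t)(w-\theta)}$ and barrier $b(t)$. Splitting the intervals at the observation times, Thm.~\ref{thm:main} gives all finite-dimensional distributions, and a single Fredholm determinant at each fixed time. The walk $B$ first jumps left at rate $\theta$ and is tested against the wall, read backwards in time. It then makes geometric steps and is tested against $\vec y$.

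\appendix

\section{Convergence of the Fredholm determinants}\label{app}

For $\rho\in[r,\theta]$ and $\bar\rho\in(\max_kv_k,\bar r]$, give $\CM$ the norm
\[
\|f\|=\sum_x\Big(|f^-(x)|(\rho/\theta)^x+|f^+(x)|(\bar\rho/\theta)^x\Big).
\]
The operators $\Pi_b^\pm$, multiplication by $\phi_s$ or $q_k^{\pm1}$, and the functionals $\mu_i$ are bounded in this norm. The finite sums $C_j$ used at the end of the proof of Thm.~\ref{thm:main} are uniformly bounded in $M$, and they converge strongly to $(1-\zeta_j)P_{a_j}$ or to $\Pi^-_{a_j}$. Hence the left side of \eqref{eq:EM} converges to the stated limit.

For the right side, recall that the numerator in \eqref{eq:Kpm} is the function $V^{(i)}$ from that proof. It is obtained from $\delta_{x'}$ by bounded operations, so its norm is at most $C\|\delta_{x'}\|$. If $i\geq j$, it depends linearly on the principal parts of $\pi_j\delta_{x'}$ alone. These range over a finite-dimensional space, so in that case different radii may be used in the two norms. We obtain
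\[
|K^\pm(i,x;j,x')|\leq C(\theta/\rho)^x(\rho'/\theta)^{x'}.
\]
For $K^-$ this holds when $x\leq a_i$, $x'\leq a_j$ and $\rho,\rho'\in[r,\theta]$. For $K^+$ it holds when $x>a_i$, $x'>a_j$ and $\rho,\rho'\in(\max_kv_k,\bar r]$. In both cases we require $\rho=\rho'$ if $i<j$.

Conjugate the kernel by $(\rho_i/\theta)^x(\theta/\rho_j)^{x'}$. For $K^-$ choose $\theta>\rho_1>\dots>\rho_m>r$, and for $K^+$ choose $\max_kv_k<\rho_1<\dots<\rho_m<\bar r$. The bound becomes $C(\rho_i/\rho)^x(\rho'/\rho_j)^{x'}$.

If $i<j$, take $\rho=\rho'$ strictly between $\rho_i$ and $\rho_j$. If $i\geq j$, take $\rho<\rho_i$ and $\rho'>\rho_j$ for $K^-$, and the reverse inequalities for $K^+$. In every case the conjugated kernel decays exponentially in both variables. By Hadamard's inequality the Fredholm series converge absolutely, and by dominated convergence they are the limits of their finite sections.

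\end{document}
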